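# The exact range of complex interpolation for regular operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pisier proved that the regular operators on $L_p$ form a complex interpolation scale. We study the general identity $(B_r(E_0,F_0),B_r(E_1,F_1))^\theta=B_r(E_\theta,F_\theta)$. For Banach function spaces with $E_\theta$ $s$-convex and $F_\theta$ $s$-concave, it holds if and only if each endpoint pair satisfies a condition of the same kind. For $E_j=\ell_{p_j}$ and $F_j=\ell_{q_j}$ we find all the exponents for which it holds. Finally, we prove it isometrically for decomposable maps from $L_p(M)$ to $L_q(N)$, where $q\le p$ and $M,N$ are arbitrary von Neumann algebras, and we show that this range cannot be enlarged.

&nbsp;

The main theorem of Pisier's paper [P1] is the case $E_0=F_0=L_\infty$, $E_1=F_1=L_1$ of the formula
$$(B_r(E_0,F_0),B_r(E_1,F_1))^\theta=B_r(E_\theta,F_\theta).\tag{1}$$
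Pisier extended it to Schatten classes and hyperfinite algebras in [P2], and described $(B(L_{p_0}),B(L_{p_1}))^\theta$ in [P3]. In these results the domain and the range are $L_p$-spaces with a common exponent. Here we give necessary and sufficient conditions for (1) in three settings: Banach function spaces (Theorem 1), $\ell_p$-spaces with four free exponents (Theorem 3), and general von Neumann algebras (Theorem 4). Each of the three contains the matrix identity of [P1].

We fix $0<\theta<1$ and write $\|\cdot\|_{[\theta]}$ for the norm given by Calderón's upper method $(\cdot,\cdot)^\theta$; see [BL]. Measure spaces are standard and $\sigma$-finite, and may have atoms. A Banach function space is a complex Banach ideal of measurable functions with full support, and $X'$ is its Köthe dual. We put $X_\theta=X_0^{1-\theta}X_1^\theta$.

We use the following theorems of Calderón and Lozanovskii ([Ca], [Lo], see also [S2]). The identities are isometric.

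**(A)** If $X_0,X_1$ have the Fatou property, so does $X_\theta$, and $X_\theta=(X_0,X_1)^\theta$.

**(B)** With or without the Fatou property, $(X_\theta)'=(X_0')^{1-\theta}(X_1')^\theta$.

**(C)** If $X$ has the Fatou property, every probability density is a product $xx'$ of positive unit vectors $x\in X$, $x'\in X'$.

For convexity and concavity see [LT, 1.d]. A space $F$ with the Fatou property is $s$-concave if and only if $F'$ is $s'$-convex, with the same constant. Let $\kappa(X)=\sup\{s: X\text{ is }s\text{-convex}\}$. We need Krivine's theorem in its lattice form ([Kr], [S1]).

**(D)** If $X$ is infinite dimensional and $\kappa=\kappa(X)<\infty$, then for each $n$ there are disjoint $g_1,\dots,g_n\in X_+$ with $\|\alpha\|_\kappa\le\|\sum\alpha_ig_i\|\le2\|\alpha\|_\kappa$ for all $\alpha\in\mathbb C^n$.

By $B_r(E,F)$ we mean the order continuous regular operators, with the norm $\|T\|_r=\|\,|T|\,\|$. Order continuity is automatic when $E$ has an order continuous norm, and on $\ell_\infty$ it means that $T$ is given by a matrix. In the setting of [P1] this convention does not change the interpolation space, because passing to the order continuous part is a contraction which fixes the operators bounded on $L_p$, $p<\infty$.

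Call a pair $(E,F)$ *separated* if, for some $1\le s\le\infty$, $E$ is $s$-convex and $F$ is $s$-concave. The product of the convexity and concavity constants is then called a separation constant.

**Theorem 1.** *Let $E_0,E_1$ and $F_0,F_1$ be infinite dimensional Banach function spaces with the Fatou property, on $\Omega$ and $\Omega'$ respectively.*

*(i) If $(E_0,F_0)$ and $(E_1,F_1)$ are separated, with constants $\sigma_0,\sigma_1$, then (1) holds and*
$$\|T\|_r\le\|T\|_{[\theta]}\le\sigma_0^{1-\theta}\sigma_1^\theta\|T\|_r .$$

*(ii) Conversely, if (1) holds with equivalent norms and $(E_\theta,F_\theta)$ is separated, then $(E_0,F_0)$ and $(E_1,F_1)$ are both separated.*

**Remark.** The main assertion is (ii). Part (i) combines the duality argument of [P1], attributed there to Lust-Piquard, with the convexity observation behind the extension theorem of the same paper. The first step in the proof of (ii) cancels one factor of a Calderón product, in the spirit of the uniqueness theorems of [CNS] and [S2].

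**Proof of Theorem 1.** Put $G_j=F_j'$ for $j=0,1,\theta$, so that $G_\theta=G_0^{1-\theta}G_1^\theta$. After multiplying by weights we may assume $1\in E_0\cap E_1$ and $1\in G_0\cap G_1$.

Call a finite measure on $\Omega\times\Omega'$ *admissible* if both marginals of its variation are absolutely continuous. For a positive order continuous $T$, the positive bimeasure $(S,S')\mapsto\int_{S'}T1_S$ extends to an admissible measure, since the spaces are standard. This identifies $B_r(E_j,F_j)$ with the lattice of admissible complex measures $\tau$ for which
$$\|\tau\|_j=\sup\Big\{\int x\otimes y\,d|\tau| :\ x,y\ge0,\ \|x\|_{E_j}\le1,\ \|y\|_{G_j}\le1\Big\}<\infty .$$
In this description $E_j$ and $G_j$ play symmetric roles.

For an admissible $\pi\ge0$, let $R_j(\pi)$ be the space of functions $k$ with norm $\|k\pi\|_j<\infty$. It has the Fatou property. Taking the absolutely continuous part with respect to $\pi$ is a contraction for each norm $\|\cdot\|_j$. Hence (A), applied on the intersection of the supports of $R_0(\pi)$ and $R_1(\pi)$, gives
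$$\|k\pi\|_{[\theta]}=\|k\|_{R_0(\pi)^{1-\theta}R_1(\pi)^\theta}.\tag{2}$$
By Hölder's inequality, $\|T\|_r\le\|T\|_{[\theta]}$ in all cases.

(i) Let $T\in B_r(E_\theta,F_\theta)$ and let $\pi$ be the measure of $|T|$. For $j=0,1$ and $w\in L_0(\pi)$ set
$$\|w\|_{W_j}=\inf\Big\{\sum_{k\ge1}\|x_k\|_{E_j}\|y_k\|_{G_j}:\ x_k,y_k\ge0,\ |w|\le\sum x_k\otimes y_k\Big\}.$$
For positive $\lambda_k$ with sum $1$ we have, with suprema in the case of an infinite exponent,
$$\sum\lambda_kx_k\otimes y_k\le\Big(\sum\lambda_kx_k^s\Big)^{1/s}\otimes\Big(\sum\lambda_ky_k^{s'}\Big)^{1/s'}.$$
So $\|w\|_{W_j}<1$ implies $|w|\le x\otimes y$ with $\|x\|_{E_j}\|y\|_{G_j}\le\sigma_j$. It follows that $\|\cdot\|_{W_j}$ is a norm. The resulting space $W_j$ contains $1$, it is complete by the Riesz–Fischer criterion, and $W_j'=R_j(\pi)$.

The same domination shows that
$$\int|w_0|^{1-\theta}|w_1|^\theta d\pi\le\sigma_0^{1-\theta}\sigma_1^\theta\|T\|_r\qquad\text{if }\|w_j\|_{W_j}<1 .$$
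By (B), the function $1$ has norm at most $\sigma_0^{1-\theta}\sigma_1^\theta\|T\|_r$ in $R_0(\pi)^{1-\theta}R_1(\pi)^\theta$. Now apply (2).

(ii) Below, $C$ denotes constants depending only on $\theta$ and the four spaces. We first prove the following claim.

*Let $P$ be a probability on $\Omega\times\Omega'$ whose marginals have densities $ww'$ and $gg'$, where all four functions are nonnegative, $\|w'\|_{E_0'}\le2$ and $\|g'\|_{G_0'}\le2$. Then some $k_0\ge0$ in the unit ball of $R_0(P)$ satisfies*
$$\int k_0\,(w\otimes g)\,dP\ge1/C.\tag{3}$$

Give $E_\theta$ and $G_\theta$ equivalent norms for which they are $s$-convex and $s'$-convex with constant $1$ [LT, 1.d.8]. Passing to the Köthe bidual norms, we retain the Fatou property. Factor $ww'=xx'$ and $gg'=yy'$ by (C) in these renormed spaces. For $f\ge0$, $t>0$ and $s<\infty$,
$$\int\big(1+t(f/x)^s\big)^{1/s}xx'\le\|(x^s+tf^s)^{1/s}\|\le(1+t\|f\|^s)^{1/s}.$$
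Subtract $1$, divide by $t$ and let $t\to0$. Fatou's lemma gives $\|f/x\|_{L_s(P)}\le\|f\|$. For $s=\infty$ the same conclusion follows from $\int(x\vee f)x'\le1$ when $\|f\|\le1$. Likewise $\|h/y\|_{L_{s'}(P)}\le\|h\|$ for $h\in G_\theta$.

By Hölder's inequality, $1/(x\otimes y)$ has norm at most $C$ in $R_\theta(P)$. By (1) and (2),
$$1/(x\otimes y)\le Ck_0^{1-\theta}k_1^\theta$$
with $k_j\ge0$ in the unit ball of $R_j(P)$.

Now factor $ww'=x_1x_1'$ and $gg'=y_1y_1'$ by (C) in $E_1$ and $G_1$. Then, $P$-almost everywhere,
$$1\le C\,\big(k_0\,w\otimes g\big)^{1-\theta}\big(k_1\,x_1\otimes y_1\big)^\theta\cdot\frac{x}{w^{1-\theta}x_1^\theta}\cdot\frac{y}{g^{1-\theta}y_1^\theta}.$$
We have $\int k_1(x_1\otimes y_1)\,dP\le1$. The $P$-integral of the first quotient is at most $\int x\,(w')^{1-\theta}(x_1')^\theta\le C$, and the second quotient is treated in the same way. Take cube roots and integrate, using Hölder's inequality with the weights $\frac{1-\theta}3,\frac\theta3,\frac13,\frac13$. This proves (3).

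Next we show that $E_0$ is $\kappa'$-convex, where $\kappa=\kappa(G_0)$. We may assume $\kappa<\infty$. Let $f_1,\dots,f_m\in E_0$ be positive and such that $w=(\sum f_l^{\kappa'})^{1/\kappa'}$ has norm $1$. Choose $w'\ge0$ with $\|w'\|_{E_0'}\le2$ and $\int ww'=1$.

A finite net in the positive part of the unit sphere of $\ell_\kappa^m$ provides a finite partition $(S_i)$ of $\Omega$ and numbers $\alpha_{li}\ge0$ such that
$$\sum_l\alpha_{li}^\kappa=1,\qquad\sum_l\alpha_{li}f_l\ge w/2\quad\text{on }S_i .$$
Put $\lambda_i=\int_{S_i}ww'$ and discard the indices with $\lambda_i=0$. Take $g_i\in G_0$ as in (D), with supports $S_i'$, and let $g=\sum\lambda_i^{1/\kappa}g_i$.

The functional $g_i\mapsto\lambda_i^{1-1/\kappa}$ has norm at most $1$ on the span of the $g_i$. Since $G_0'$ norms $G_0$, it is given by an element of $G_0'$ of norm at most $2$. Take the modulus of this element and decrease it on each $S_i'$. We obtain $g'\ge0$ with $\|g'\|\le2$ and $\int_{S_i'}gg'=\lambda_i$. The probability $P$ with density
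$$\sum_i\lambda_i^{-1}(ww'1_{S_i})\otimes(gg'1_{S_i'})$$
has marginals $ww'$ and $gg'$.

Let $h_l=\sum_i\alpha_{li}\lambda_i^{1/\kappa}g_i$. Then $\sum\|h_l\|^\kappa\le2^\kappa$, and $w\otimes g\le2\sum f_l\otimes h_l$ holds $P$-almost everywhere. By (3),
$$1/C\le2\sum\|f_l\|\,\|h_l\|\le4\Big(\sum\|f_l\|^{\kappa'}\Big)^{1/\kappa'}.$$
Thus $E_0$ is $\kappa(G_0)'$-convex. By symmetry, $G_0$ is $\kappa(E_0)'$-convex.

In particular $\kappa(G_0)'\le\kappa(E_0)$. If equality holds, let $s$ be the common value. Otherwise take $s$ strictly between the two. In both cases $E_0$ is $s$-convex and $G_0$ is $s'$-convex, so $(E_0,F_0)$ is separated. The same argument applies to $(E_1,F_1)$. ∎

Taking $E_j=F_j$ shows that Pisier's theorem characterizes the Lebesgue spaces.

**Corollary 2.** *Let $E_0,E_1$ be as in Theorem 1, with $E_\theta=L_p$. Then $(B_r(E_0),B_r(E_1))^\theta=B_r(L_p)$ if and only if each $E_j$ is a weighted $L_{p_j}$-space, up to an equivalent norm. In particular, $(B_r(E),B_r(E'))^{1/2}=B_r(L_2)$ if and only if $E$ is a weighted Lebesgue space.*

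**Proof.** For $s<\infty$, a function space which is $s$-convex and $s$-concave can be renormed so that both constants are $1$ [LT, 1.d.8]. It is then a weighted $L_s$-space, by the Radon–Nikodym theorem. The case $s=\infty$ follows by Köthe duality. For the last assertion, $E^{1/2}(E')^{1/2}=L_2$ by (C). ∎

Theorem 1 says nothing when the middle pair is not separated, and we do not claim a classification of all lattices in that case. For the $\ell_p$-spaces the restriction can be removed. From now on $1\le p_j,q_j\le\infty$, and
$$a_j=1/p_j,\qquad b_j=1/q_j',\qquad (a,b)=(1/p,1/q')=(1-\theta)(a_0,b_0)+\theta(a_1,b_1).$$
The condition $q\le p$ reads $a+b\le1$.

**Theorem 3.** *The identity*
$$(B_r(\ell_{p_0},\ell_{q_0}),B_r(\ell_{p_1},\ell_{q_1}))^\theta=B_r(\ell_p,\ell_q)$$
*holds with equivalent norms if and only if one of the following is true:*

*(a) $q_0\le p_0$ and $q_1\le p_1$;*

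*(b) $(p_0,q_0)=(p_1,q_1)$;*

*(c) $p_0=p_1=1$, or $q_0=q_1=\infty$.*

*In these cases it is isometric.*

**Proof.** Case (a) is covered by Theorem 1(i); it is closely related to Gagliardo's converse of the Schur test [G]. Case (b) is trivial. Case (c) follows from (A), since $B_r(\ell_1,\ell_q)=\ell_\infty(\ell_q)$ and $B_r(\ell_p,\ell_\infty)=\ell_\infty(\ell_{p'})$.

Conversely, assume the identity. If $q\le p$, Theorem 1(ii) gives (a). If $p=1$ or $q=\infty$, we have (c). So let $0<a,b<1<a+b$. We must prove (b).

We first show that the two norms agree on every positive finite matrix $A$. Let $K_j$ be the set of positive matrices dominated by a convex combination of tensors $x\otimes y$, with $x,y$ positive unit vectors of $\ell_{p_j}$ and $\ell_{q_j'}$. In each finite dimension, $K_j$ is the positive part of the dual unit ball of $B_r(\ell_{p_j},\ell_{q_j})$. By (B),
$$\|A\|_{[\theta]}=\langle A,w_0^{1-\theta}w_1^\theta\rangle\quad\text{for some }w_j\in K_j .$$
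Since $w_j^{\otimes n}\in K_j$, we get $\|A^{\otimes n}\|_{[\theta]}\ge\|A\|_{[\theta]}^n$. On the other hand $\|A^{\otimes n}\|_r\le\|A\|_r^n$ by Minkowski's inequality, because $p\le q$. Equivalence of the norms therefore forces $\|A\|_{[\theta]}=\|A\|_r$.

Now take $A=\begin{pmatrix}1&\varepsilon\\ \varepsilon&1\end{pmatrix}$, with $\varepsilon>0$ so small that $2^{1-a-b}(1+\varepsilon)<1$. Let $\lambda=\|A\|_r\ge1$, and choose probability vectors $u,v$ with $\sum A_{ik}u_i^av_k^b=\lambda$. The equality case of Hölder's inequality gives
$$Au^a=\lambda v^{1-b},\qquad Av^b=\lambda u^{1-a}.$$
Hence $u$ and $v$ are strictly positive. If one of them were uniform, both would be, and then $\lambda=2^{1-a-b}(1+\varepsilon)<1$. So $u_1\ne u_2$ and $v_1\ne v_2$.

Write $A=\lambda A_0^{1-\theta}A_1^\theta$ entrywise, with $A_j$ a positive contraction from $\ell_{p_j}^2$ to $\ell_{q_j}^2$. The matrices $Q_j=\big((A_j)_{ik}u_i^{a_j}v_k^{b_j}\big)$ have total mass at most $1$, while $Q_0^{1-\theta}Q_1^\theta$ has mass $1$. Thus $Q_0=Q_1$, that is,
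$$(A_0)_{ik}/(A_1)_{ik}=u_i^{a_1-a_0}v_k^{b_1-b_0}.$$
Interchanging the two coordinates in both $u$ and $v$ gives another maximizing pair, for which the same formula holds. Therefore $(u_1/u_2)^{a_1-a_0}=(u_2/u_1)^{a_1-a_0}$, and so $a_0=a_1$. In the same way $b_0=b_1$. ∎

We turn to von Neumann algebras $M,N$ and their Haagerup $L_p$-spaces [Te]. Following [H] and [JR], a map $T:L_p(M)\to L_q(N)$ is *decomposable* if there are maps $S_1,S_2$ such that
$$\begin{pmatrix}x_{11}&x_{12}\\x_{21}&x_{22}\end{pmatrix}\mapsto\begin{pmatrix}S_1x_{11}&Tx_{12}\\ (Tx_{21}^*)^*&S_2x_{22}\end{pmatrix}$$
is completely positive. Its norm is $\|T\|_{\rm dec}=\inf\max(\|S_1\|,\|S_2\|)$. Let $D(p,q)$ be the space of these maps, required to be normal when $p=\infty$. For $M=N=\ell_\infty$, complete positivity says that $S_1,S_2\ge0$ and $|T|^2\le S_1S_2$ entrywise, so $D(p,q)=B_r(\ell_p,\ell_q)$ isometrically.

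To make these spaces compatible, fix normal faithful weights $\varphi,\psi$ on $M,N$ which are semifinite on their centralizers. Every von Neumann algebra has such a weight; normal faithful states and normal faithful semifinite traces are examples. A *corner* of $M$ is an algebra $eMe$, where $e$ is a projection of finite weight in the centralizer. Let $\mathcal M,\mathcal N$ be the directed unions of the corners. Identifying weights with their densities, we identify $T$ with the form
$$(x,y)\mapsto\operatorname{tr}\big(T(\varphi^{a/2}x\varphi^{a/2})\,\psi^{b/2}y\psi^{b/2}\big)\qquad\text{on }\mathcal M\times\mathcal N.\tag{4}$$
For traces this is the usual compatibility.

**Theorem 4.** *(i) Let $M,N$ be arbitrary von Neumann algebras. If $q_0\le p_0$ and $q_1\le p_1$, then isometrically*
$$(D(p_0,q_0),D(p_1,q_1))^\theta=D(p,q).$$

*(ii) For $M=N=B(\ell_2)$ with its trace, the identity fails, even up to equivalent norms, for all other exponents with $(p_0,q_0)\ne(p_1,q_1)$.*

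**Remark.** For hyperfinite semifinite algebras and $p_j=q_j$, part (i) is the theorem of [P2], since the regular and decomposable norms then coincide [AK].

Beyond the hyperfinite case, the closest work is that of Coine, Laforge and Ricard [CLR]. They prove a Schur test for positive maps $L_p(M)\to L_p(N)$ on finite algebras, by a norm attaining perturbation followed by a change of density. They deduce that $\|T\|_{cb}=\|T\|$ for completely positive maps between semifinite $L_p$-spaces. Lemma 7 below uses the same device, which goes back to [Lin], with two exponents and without a trace.

Lemma 6 replaces the finite dimensional duality of [P2]; compare also [JR]. Its key estimate is Lieb's concavity theorem [Lie], proved by the familiar interpolation argument.

We write $M^a=L_{1/a}(M)$ and use the convention $u^0=1$. States are normal, and are viewed as elements of $M^1$. Besides Hölder's inequality, duality and the uniform convexity of $M^a$ for $0<a<1$, we use the following standard facts ([Te], [Ta, VIII.3], [Ko]). In them $u\in M^1_+$ is faithful, $0\le a\le1$, and $\Sigma=\{0\le\operatorname{Re}z\le1\}$.

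**(E)** If $x\in M^{a/2}$ and $x^*x\le Cu^a$, then $x=mu^{a/2}$ with $m\in M$ and $\|m\|^2\le C$. The map $m\mapsto u^{a/2}mu^{a/2}$ is an order embedding. The spaces $Mu^{a/2}$ and $u^{a/2}Mu^{a/2}$ are dense in $M^{a/2}$ and $M^a$. The function $x\mapsto x^a$ is operator monotone.

**(F)** If $u_1\le Cu$ is faithful, the unitary cocycle $c(it)=u_1^{it/2}u^{-it/2}$ extends to a bounded, $\sigma$-strongly continuous function $c:\Sigma\to M$, analytic inside, with $c(z)u^{z/2}=u_1^{z/2}$. In particular $c(s+it)u^{s/2}=u_1^{s/2}c(it)$. We write $c(z)=u_1^{z/2}u^{-z/2}$.

**(G)** (Kosaki's theorem, with reiteration and density.) If $m\in M$ and $\|mu^{a/2}\|<1$, where $a=(1-\theta)a_0+\theta a_1$, there is a function $m(z)$ with $m(\theta)=m$ and $\|m(j+it)u^{a_j/2}\|\le1$. It is bounded and continuous on $\Sigma$, analytic inside, and takes its values in a finite dimensional subspace of $M$. The same holds for the norms $\|u^{a/2}mu^{a/2}\|$.

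It is convenient to work with forms. We replace $N$ by its opposite algebra and regard $T$ as the functional $\beta(x\otimes y)=\operatorname{tr}(T(x)y)$ on the algebraic tensor product $M^a\otimes N^b$. This form is *normal*, by which we mean normal in each variable whose exponent is $0$. Put
$$\mathcal A=M\otimes N,\qquad V=M^{a/2}\otimes N^{b/2},$$
so that $V$ is a left $\mathcal A$-module.

Positive matrices over $M^a$ are sums of matrices $[x_i^*x_k]$. Hence $T$ is completely positive exactly when $\beta$ is *positive*, that is, $\beta(\xi^*\xi)\ge0$ for $\xi\in V$. By polar decomposition and Cauchy–Schwarz, the norm of a positive form is computed on positive elements. Complete positivity of the block map becomes
$$\sum_{k,l=1}^2\beta_{kl}(\xi_k^*\xi_l)\ge0\qquad(\xi_1,\xi_2\in V),\tag{5}$$
where $\beta_{12}=\beta$, $\beta_{21}=\beta^*$, and $\beta_{kk}$ is the form of $S_k$. We write $X_{a,b}$ for $D(p,q)$ in this picture, and $X_j=X_{a_j,b_j}$.

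A *bimodule* will mean a Hilbert space with commuting normal unital representations of $M$ and $N$. For $\tau\in\mathcal A$, let $\|\tau\|_{\rm bin}$ be the supremum of its norms on all bimodules.

Suppose that bounded forms $\beta_{kl}$, not necessarily normal, satisfy (5). Then (5) defines a semi-inner product on $V\oplus V$. It yields a Hilbert space $H$ with commuting representations of $M$ and $N$, and $\mathcal A$-module maps $J_1,J_2:V\to H$, such that
$$\beta_{kl}(\xi^*\eta)=\langle J_l\eta,J_k\xi\rangle .\tag{6}$$
If $a>0$, the representation of $M$ is normal, by the duality of $M^a$ and $M^{1-a}$. If $a=0$, the projection onto its normal part commutes with both algebras, and cutting by this projection replaces each $\beta_{kl}(\cdot\otimes y)$ by its normal part. The same applies to $N$.

Consequently, *taking normal parts, in the first variable and then in the second, preserves (5) and does not increase norms*. After this operation $H$ is a bimodule.

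Let $Y$ be the space of forms on $\mathcal M\times\mathcal N$ which are bounded and separately normal on each pair of corners. By (4), it contains every $X_{a,b}$.

**Lemma 5.** *The closed unit balls of $X_{a,b}$, of $X_0+X_1$ and of $(X_0,X_1)^\theta$ are closed in $Y$ for pointwise convergence.*

**Proof.** Fix an ultrafilter refining a given directed set. For a family $(B_i)$ in $Y$, uniformly bounded on each pair of corners, let $\operatorname{Lim}B_i\in Y$ be the normal part of its pointwise ultralimit. This is well defined, because normal parts commute with restriction to corners. The operation is linear, and it returns the pointwise limit whenever that limit exists and lies in $Y$.

If the $B_i$ lie in the unit ball of $X_{a,b}$, choose matrices as in (5) with diagonal norms at most $1+\varepsilon$. Take their ultralimit on $M^a\otimes N^b$, and then its normal part. This shows that $\operatorname{Lim}B_i$ lies in the unit ball of $X_{a,b}$. By linearity, $\operatorname{Lim}$ is also contractive on $X_0+X_1$.

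Finally let $B_i=g_i'(\theta)$, where $g_i$ has norm at most $1+\varepsilon$ in Calderón's class $\mathcal G(X_0,X_1)$ and $g_i(\theta)=0$. The $g_i$ are $(1+\varepsilon)$-Lipschitz from $\Sigma$ to $X_0+X_1$ [BL, §4.1]. Hence $g=\operatorname{Lim}g_i$ is Lipschitz, and by the Cauchy estimates it is analytic inside, with $g'(\theta)=\operatorname{Lim}B_i$. Its increments on the line $\operatorname{Re}z=j$ obey the same bounds in $X_j$ as those of the $g_i$. So $\|\operatorname{Lim}B_i\|_{[\theta]}\le1+\varepsilon$. ∎

The compression $B\mapsto B(e\cdot e,f\cdot f)$ is a contractive projection of each $X_{a,b}$ onto the corresponding space for $eMe$ and $fNf$, and these compressions converge pointwise to $B$. By Lemma 5 it suffices to prove Theorem 4(i) for corners. Rescaling a weight multiplies the norms by factors which are log-affine in $(a,b)$, and this is harmless. Until the end of the proof of (i), we therefore assume that $\varphi$ and $\psi$ are faithful states.

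Call a module map $J:V\to H$ *contractive* if $\|J(x\otimes y)\|\le\|x\|\|y\|$.

**Lemma 6.** *Let $a+b\le1$.*

*(i) If $J_1,J_2$ are contractive module maps into a bimodule, then $\beta(\xi^*\eta)=\langle J_2\eta,J_1\xi\rangle$ defines an element of the unit ball of $X_{a,b}$.*

*(ii) A bounded normal form $\beta$ on $M^a\otimes N^b$ lies in that ball if and only if*
$$|\beta((x\otimes y)^*\tau(x'\otimes y'))|\le\|\tau\|_{\rm bin}\tag{7}$$
*for all $\tau\in\mathcal A$ and all $x,x'\in M^{a/2}$, $y,y'\in N^{b/2}$ of norm at most $1$.*

**Proof.** (i) By (E), any finite subset of $V$ lies in $\mathcal A\omega$, where $\omega=u^{a/2}\otimes v^{b/2}$ for suitable faithful $u,v$. Let $\xi_i=\sigma_i\omega$ and $\eta_i=\tau_i\omega$. If $\sum\xi_i^*\eta_i=0$, then $\sum\sigma_i^*\tau_i=0$, and so $\sum\langle J_l\eta_i,J_k\xi_i\rangle=0$. Thus (6) defines forms $\beta_{kl}$. They are normal, they satisfy (5), and they are contractive by polar decomposition.

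(ii) Necessity follows from (6). For sufficiency, let $W_+$ be the cone of finite sums $\sum\xi_i^*\xi_i$. On the hermitian part of $M^a\otimes N^b$ define the finite sublinear functional
$$\rho(w)=\inf\Big\{\sum\|x_k\|\|y_k\|:\ x_k,y_k\ge0,\ \sum x_k\otimes y_k-w\in W_+\Big\},$$
where the sums are finite. We claim that if $\rho(\sum\xi_i^*\xi_i)<1$, then there are faithful states $u,v$ and $\tau_i\in\mathcal A$ with
$$\xi_i=\tau_i(u^{a/2}\otimes v^{b/2}),\qquad\Big\|\sum\tau_i^*\tau_i\Big\|_{\rm bin}\le1.\tag{8}$$

Enlarging the family $(\xi_i)$, we may assume that $\sum\xi_i^*\xi_i=\sum x_k\otimes y_k$ with $x_k,y_k$ positive and nonzero, and $\sum\|x_k\|\|y_k\|<1$. Expand each $\xi_i$ into elementary tensors and adjoin a small multiple of each of these to the family. The strict inequality persists, and now every elementary tensor $x\otimes y$ that occurs satisfies $x^*x\le Cx_k$ and $y^*y\le Cy_k$ for some $k$ and $C$.

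Choose $\lambda_k>\|x_k\|\|y_k\|$ with sum $1$, and move scalars so that $\|x_k\|<\lambda_k^a$ and $\|y_k\|<\lambda_k^{1-a}$. There are faithful $u_k\in M^1_+$ and $v_k\in N^1_+$, both of norm $\lambda_k$, with
$$x_k\le u_k^a,\qquad y_k\le\lambda_k^{1-a-b}v_k^b .$$
(For $a>0$, take $u_k^a=x_k+\delta_k\varphi^a$ with a suitable $\delta_k>0$. For $a=0$ any choice works. The same goes for $v_k$.)

Put $u=\sum u_k$, $v=\sum v_k$ and $\omega=u^{a/2}\otimes v^{b/2}$. Let $c_k(z)=u_k^{z/2}u^{-z/2}$ and $d_k(z)=v_k^{z/2}v^{-z/2}$. By (E), $\xi_i=\tau_i\omega$ and $x_k\otimes y_k=\omega(m_k\otimes n_k)\omega$, where
$$0\le m_k\le c_k(a)^*c_k(a),\qquad0\le n_k\le\lambda_k^{1-a-b}d_k(b)^*d_k(b).$$
Cancelling $\omega$ gives $\sum\tau_i^*\tau_i=\sum m_k\otimes n_k$. For a unit vector $h$ in a bimodule, it follows that $\sum\|\tau_ih\|^2\le\|\Phi(a,b)\|^2$, where $\Phi$ takes values in a Hilbert direct sum and is given by
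$$\Phi(z,z')=\big(\lambda_k^{(1-z-z')/2}c_k(z)d_k(z')h\big)_k .$$

When $\operatorname{Re}z=1$, the relation $c_k(z)u^{z/2}=u_k^{z/2}$ gives $\sum c_k(z)^*c_k(z)=1$. When $\operatorname{Re}z=0$, each $c_k(z)$ is unitary. The same is true of the $d_k$. Hence $\|\Phi(z,z')\|\le1$ whenever $(\operatorname{Re}z,\operatorname{Re}z')$ is $(0,0)$, $(1,0)$ or $(0,1)$. Two applications of the three lines theorem extend this bound to the triangle with these vertices, which contains $(a,b)$. This proves (8).

From (7), (8) and homogeneity we obtain, for all finite families,
$$2\operatorname{Re}\sum\beta(\xi_i^*\eta_i)\le\rho\Big(\sum\xi_i^*\xi_i\Big)+\rho\Big(\sum\eta_i^*\eta_i\Big).$$
The Mazur–Orlicz form of the Hahn–Banach theorem, applied to $\rho\oplus\rho$, gives real linear functionals $\beta_{11},\beta_{22}\le\rho$ such that
$$2\operatorname{Re}\beta(\xi^*\eta)\le\beta_{11}(\xi^*\xi)+\beta_{22}(\eta^*\eta)\qquad(\xi,\eta\in V).$$
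Replacing $\eta$ by $-\eta$, we see that their complexifications satisfy (5). They are positive and dominated by $\rho$, hence contractive. Taking normal parts leaves $\beta$ unchanged and completes the proof. ∎

**Lemma 7.** *Let $0\le a,b<1$, and let $\gamma$ be a positive normal form on $M^a\otimes N^b$ with $\|\gamma\|<1$. There are faithful states $u,v$ and $\lambda<1$ such that, for all positive $x\in M^a$ and $y\in N^b$,*
$$\gamma(x\otimes v^b)\le\lambda\operatorname{tr}(u^{1-a}x),\qquad\gamma(u^a\otimes y)\le\lambda\operatorname{tr}(v^{1-b}y).$$

**Proof.** Take decreasing $\varepsilon_n>0$, $n\ge0$, with $\sum\varepsilon_n<1-\|\gamma\|$ and $r_n=\sum_{k>n}\varepsilon_k=o(\varepsilon_n)$. Start with $\gamma_0=\gamma$, $u_0=\varphi$, $v_0=\psi$, and define positive forms by
$$\gamma_{n+1}(x\otimes y)=\gamma_n(x\otimes y)+\varepsilon_n\operatorname{tr}(u_n^{1-a}x)\operatorname{tr}(v_n^{1-b}y).$$
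For $n\ge1$ the states $u_n,v_n$ are chosen so that $\gamma_n(u_n^a\otimes v_n^b)\ge\|\gamma_n\|-\varepsilon_n^2$. The norms $\|\gamma_n\|$ increase, and for $m>n\ge1$,
$$\|\gamma_n\|+\varepsilon_n-2\varepsilon_n^2\le\gamma_m(u_m^a\otimes v_m^b)\le\|\gamma_n\|+\varepsilon_n\operatorname{tr}(u_n^{1-a}u_m^a)\operatorname{tr}(v_n^{1-b}v_m^b)+r_n .$$
Both traces lie in $[0,1]$, so they tend to $1$ as $n\to\infty$, uniformly in $m>n$. By uniform convexity, $u_n^a$ and $v_n^b$ converge to positive unit vectors $x_0,y_0$. (For a zero exponent the sequence is constant.)

The norm limit $\tilde\gamma$ of the $\gamma_n$ dominates $\gamma$, and $\lambda:=\|\tilde\gamma\|=\tilde\gamma(x_0\otimes y_0)<1$. The positive functional $\tilde\gamma(\cdot\otimes y_0)$ has norm $\lambda$, and is normal if $a=0$. So it equals $\lambda u^{1-a}$ for a state $u$. It dominates a positive multiple of $\varphi^{1-a}$, hence $u$ is faithful. Since $\operatorname{tr}(u^{1-a}x_0)=1$, we have $x_0=u^a$, by strict convexity if $a>0$. The second variable is treated in the same way. ∎

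**Proof of Theorem 4.** (i) If $a=1$ or $b=1$, the two endpoints coincide and there is nothing to prove. So let $a,b<1$.

Suppose first that $\beta=g'(\theta)$, with $g$ in the unit ball of $\mathcal G(X_0,X_1)$. The function $f(z)=(g(z+i\varepsilon)-g(z))/(i\varepsilon)$ is bounded and continuous from $\Sigma$ to $X_0+X_1$, analytic inside, and $\|f(j+it)\|_{X_j}\le1$. Regard its values as forms on $\mathcal A$ through (4).

Apply the three lines theorem to $f(z)(m(z)\otimes n(z))$, using (G) for the symmetric norms. This shows that $f(\theta)$ extends to a contractive normal form on $M^a\otimes N^b$. Next use (G) for the one-sided norms, and apply the three lines theorem to
$$f(z)\Big(\big(m(\bar z)\otimes n(\bar z)\big)^*\,\tau\,\big(m'(z)\otimes n'(z)\big)\Big).$$
On the boundary this function is bounded by $\|\tau\|_{\rm bin}$, by (7) at $(a_j,b_j)$. So $f(\theta)$ satisfies (7) at $(a,b)$, first on dense subsets and then everywhere. By Lemma 6(ii), $\|f(\theta)\|_{\rm dec}\le1$. Letting $\varepsilon\to0$ and using Lemma 5, we get $\|\beta\|_{\rm dec}\le1$.

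Conversely, suppose that $\|\beta\|_{\rm dec}<1$. Take a bimodule $H$ and maps $J_1,J_2$ as in (6), with $\|\beta_{kk}\|<1$. We carry out the following construction for $k=1$ and $k=2$, and omit the index.

Apply Lemma 7 to $\beta_{kk}$ and let $\zeta=J(u^{a/2}\otimes v^{b/2})$. For $0<\delta<1-\lambda$ put
$$u_\delta=(1-\delta)u+\delta\varphi,\qquad v_\delta=(1-\delta)v+\delta\psi .$$
By Lemma 7, $\|m\zeta\|\le\|mu_\delta^{1/2}\|$ for $m\in M$ and $\|n\zeta\|\le\|nv_\delta^{1/2}\|$ for $n\in N$. It follows that
$$\|mn\zeta\|\le\|mu_\delta^{s/2}\|\,\|nv_\delta^{t/2}\|\qquad(s,t\ge0,\ s+t\le1).\tag{9}$$
Indeed, the cases $(s,t)=(1,0)$ and $(0,1)$ hold because the two actions commute. The case $s+t=1$ follows from (G) and the three lines theorem. The remaining cases follow because the right side decreases in $s$ and in $t$, by Hölder's inequality.

Since $\varphi\le u_\delta/\delta$ and $\psi\le v_\delta/\delta$, (F) provides $c(z)=\varphi^{z/2}u_\delta^{-z/2}$ and $d(z)=\psi^{z/2}v_\delta^{-z/2}$. Let $a(z)=(1-z)a_0+za_1$ and $b(z)=(1-z)b_0+zb_1$, and set
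$$h(z)=c(a(z))\,d(b(z))\,\zeta .$$
This function is bounded and norm continuous on $\Sigma$, and analytic inside. By (9) and (F),
$$\|mn\,h(z)\|\le\|m\varphi^{a_j/2}\|\,\|n\psi^{b_j/2}\|\qquad(\operatorname{Re}z=j).$$
For such $z$, the rule $m\varphi^{a_j/2}\otimes n\psi^{b_j/2}\mapsto mn\,h(z)$ therefore extends to a contractive module map.

Restoring the index, define
$$B_z(\tau)=\langle\tau h_2(z),h_1(\bar z)\rangle\qquad(\tau\in\mathcal A).$$
By Lemma 6(i), $B_z$ lies in the unit ball of $X_j$ when $\operatorname{Re}z=j$. For the norm of bounded forms on $M\times N$, the function $B_z$ is bounded and continuous on $\Sigma$ and analytic inside. The Poisson formula and Lemma 5 put every $B_z$ in the unit ball of $X_0+X_1$.

By Lemma 5 again, $g(z)=\int_\theta^zB_w\,dw$ is $1$-Lipschitz into $X_0+X_1$, and $\|g(j+it)-g(j+it')\|_{X_j}\le|t-t'|$. By Morera's theorem, $g$ is analytic with values in $X_0+X_1$. Hence $\|B_\theta\|_{[\theta]}\le1$.

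By Lemma 5, it remains to show that $B_\theta$ converges pointwise to the form (4) of $\beta$ as $\delta\to0$. We have
$$h(\theta)=J\big(c(a)u^{a/2}\otimes d(b)v^{b/2}\big),$$
so it suffices to prove that $c(a)u^{a/2}\to\varphi^{a/2}$, the other factor being similar. This is trivial if $a=0$.

If $a>0$, (E) gives $u^{a/2}=u_\delta^{a/2}r_\delta$ with $r_\delta\in M$ and $\|r_\delta\|\le(1-\delta)^{-a/2}$. Thus $c(a)u^{a/2}=\varphi^{a/2}r_\delta$. The unit vectors $u_\delta^{a/2}$ dominate $(1-\delta)^{a/2}u^{a/2}$, so they converge to $u^{a/2}$ by uniform convexity. Consequently
$$u^{a/2}r_\delta-u^{a/2}=(u^{a/2}-u_\delta^{a/2})r_\delta\to0 .$$
Since $Mu^{a/2}$ is dense, $xr_\delta\to x$ for every $x\in M^{a/2}$. Taking $x=\varphi^{a/2}$ completes the proof of (i).

(ii) The diagonal conditional expectation makes the couple of Theorem 3 a retract of the present one. So only case (c) needs attention. By the symmetry between the two variables of a form, we may assume $p_0=p_1=1$ and $q_0\ne q_1$. We identify a matrix algebra with its opposite by transposition.

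Let $P$ be the projection of $\mathbb C^2\otimes\mathbb C^2$ onto the symmetric tensors, which has rank $3$. View $P_n=P^{\otimes n}$ in $M_{2^n}\otimes M_{2^n}$, and consider the positive form $\beta_n=\operatorname{tr}(P_n\,\cdot\,)$. Then
$$\beta_n(x\otimes y)=\operatorname{tr}(\Psi^{\otimes n}(x)y),\qquad\Psi(x)=\tfrac12(x+\operatorname{tr}(x)1).$$
The maximum of $\|\Psi(x)\|_s$ over states $x$ is $\nu_s=\|(1,\frac12)\|_s$.

King [Ki, Theorem 1] proved that the maximal Schatten $s$-norm of an output state is multiplicative for the tensor product of a unital channel on $M_2$ with an arbitrary channel. As $\frac23\Psi$ is a unital channel,
$$\|\beta_n\|_{D(1,q)}=\nu_q^n .$$

Given $1\le s\le\infty$, choose a positive diagonal $y$ with $\|y\|_{s'}=1$ and $y_{11}+\frac12y_{22}=\nu_s$. Let $Q$ be the average of $Ue_{11}U^*\otimes UyU^*$ over the unitary group. By Schur's lemma, $Q$ is a positive combination of $P$ and $1-P$, and $\operatorname{tr}(PQ)=\nu_s$. Hence $P_n\le(3/\nu_s)^nQ^{\otimes n}$.

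Now $Q^{\otimes n}$ is an average of tensor products of positive unit vectors of $S_1$ and $S_{s'}$. By (5), every $\beta$ of norm less than $1$ in $D(1,s)$ therefore satisfies
$$|\beta(P_n)|\le\beta_{11}(P_n)^{1/2}\beta_{22}(P_n)^{1/2}\le(3/\nu_s)^n .$$
Interpolate the functional $\beta\mapsto\beta(P_n)$ between $s=q_0$ and $s=q_1$. Since $\beta_n(P_n)=3^n$, we find
$$\|\beta_n\|_{[\theta]}\ge\big(\nu_{q_0}^{1-\theta}\nu_{q_1}^\theta\big)^n .$$
Hölder's inequality is strict for the vector $(1,\frac12)$, so $\nu_{q_0}^{1-\theta}\nu_{q_1}^\theta>\nu_q$. The two norms are not equivalent. ∎
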